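\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\title{Exact thresholds for the instability of the Reissner-Nordstr\"om solution\\ and for non-Abelian hair in $d=5$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly for which Chern-Simons couplings $\ka$ the $d=5$ Reissner-Nordstr\"om black hole has a growing non-Abelian mode in $SU(2)\times U(1)$ Einstein--Yang-Mills--Chern-Simons theory. No symmetry is imposed on the perturbation. Unstable non-extremal black holes exist if and only if $\ka>5/32$ for Minkowski or de Sitter asymptotics, and $\ka>\sqrt{21}/32$ for anti-de Sitter asymptotics. The supersymmetric value $\ka=1/8$, previously taken to be the flat space threshold, has a different meaning. Static, spherically symmetric, non-extremal, asymptotically flat hairy black holes exist if and only if $\ka>1/8$. Thus for $1/8<\ka\le5/32$ there is hair but no instability. We also prove that a hairy branch bifurcates from the spherical marginal mode for every sign of the cosmological constant. In the de Sitter case the mass near the bifurcation generically diverges, although solutions of finite mass also exist.
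\end{abstract}

\section{Introduction}

The Reissner-Nordstr\"om (RN) solution is the basic example of a charged black hole, and its perturbations within Einstein-Maxwell theory have been studied in all dimensions \cite{IK}. New instabilities can appear once further fields are present. They usually signal black holes with hair, as for magnetic black holes in Yang-Mills-Higgs theory \cite{LNW} and for holographic superconductors \cite{Gubser}. Most of what is known about them is numerical. Zheng's construction of scalar hair in anti-de Sitter (AdS) space is a rigorous exception \cite{Zheng}.

This work concerns the instability found by Brihaye, Radu and Tchrakian in $d=5$ Einstein--Yang-Mills--Chern-Simons (EYMCS) theory. The background is
\begin{equation}\label{RN}
ds^2=-Ndt^2+\frac{dr^2}{N}+r^2d\Omega_3^2,\qquad N=1-\frac{M}{r^2}+\frac{Q^2}{r^4}-\frac{\Lambda r^2}{6},\qquad V=V_0-\frac{Q}{r^2},
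\end{equation}
where $V$ is the electric potential. In terms of the event horizon radius $r_h$ we set
\begin{equation}
U=Q/r_h^2,\qquad Y=-\Lambda r_h^2/6 ,
\end{equation}
so that $Y>0$ for AdS and $Y<0$ for de Sitter (dS) asymptotics.

Hairy solutions were found numerically for $\Lambda<0$ in \cite{BRT09} and for $\Lambda=0$ in \cite{BRT10,BRT11}. Ref.~\cite{BRT} treated all three signs together, for spherically symmetric perturbations. It gave an approximate formula for the onset of the instability and a minimal Chern-Simons (CS) coupling,
\begin{equation}\label{old}
U\simeq-4\ka+\sqrt{16\ka^2+2+2Y},\qquad \ka_{min}=\frac{1}{8\sqrt{1+2Y}} .
\end{equation}
Radu, Tchrakian and Yang \cite{RTY} later gave a shooting argument for a marginal mode when $\Lambda=0$ and $1/8<\ka<1/4$ (their coupling is twice ours). For black branes, Nakamura, Ooguri and Park \cite{NOP} and Donos and Gauntlett \cite{DG} obtained sufficient conditions for CS instabilities from the Breitenlohner-Freedman (BF) bound of the extremal throat. Such conditions need not be necessary \cite{NOP}.

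Our purpose is to replace this picture by exact statements. We prove that, for given $Y$, some non-extremal RN black hole has a growing non-Abelian (nA) mode if and only if
\begin{equation}\label{main}
\ka>\ka_c(Y)=\min_{n=2,3,\dots}\ka_n^e(Y),\qquad \ka_n^e(Y)=\frac{n^2+(1+3Y)_+}{16\,n\sqrt{1+2Y}},
\end{equation}
where $y_+=\max(y,0)$. In particular $\ka_c(0)=5/32$, which corrects the value $1/8$ of \cite{BRT10,BRT,RTY}. We then show that $1/8$ is the exact threshold for a different phenomenon, the existence of nonlinear hair. As far as we know, neither an existence proof nor a no-hair theorem was available for the non-extremal black holes of this model.

Section 2 sets up the model. Section 3 proves (\ref{main}) and bounds the onset from both sides. Section 4 treats the nonlinear equations: first the bifurcation, then the threshold $1/8$ for $\Lambda\le0$, and finally the mass of the dS solutions. Section 5 lists what remains open. No numerical input is used.

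\section{The model}

\subsection{The action}

We use the $SU(2)\times U(1)$ form of the theory \cite{GKLTT,BRT}, in units $16\pi G/3=e=1$:
\begin{equation}\label{action}
S=\int\Big[\tfrac13(R-2\Lambda)*1-\tfrac12f\wedge*f-\tfrac12F^I\wedge*F^I+4\ka\,a\wedge F^I\wedge F^I\Big].
\end{equation}
Here $f=da$ and $F^I=dA^I+\frac12\varepsilon_{IJK}A^J\wedge A^K$. The coupling $\ka$ is normalized as in \cite{BRT}. Changing the sign of $a$ if necessary, we take $\ka>0$.

\subsection{Spherical symmetry and the Abelian background}

Let $\theta^I$ be orthonormal forms on the unit $S^3$ with $d\theta^I=-\varepsilon_{IJK}\theta^J\wedge\theta^K$. We orient spacetime by $dt\wedge dr\wedge\theta^1\wedge\theta^2\wedge\theta^3$. The static ansatz is
\begin{equation}\label{ansatz}
ds^2=-N\sigma^2dt^2+\frac{dr^2}{N}+r^2d\Omega_3^2,\quad N=1-\frac{m(r)}{r^2}-\frac{\Lambda r^2}{6},\quad A^I=(1+w)\theta^I,\quad a=Vdt .
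\end{equation}
The Maxwell equation integrates to $V'=2\sigma q/r^3$, with $q=Q+4\ka(w-2)(w+1)^2$. The remaining equations are \cite{BRT}
\begin{equation}\label{eqs}
\begin{gathered}
m'=\frac32\Big(rNw'^2+\frac{(1-w^2)^2}{r}\Big)+\frac{2q^2}{r^3},\qquad \frac{\sigma'}{\sigma}=\frac{3w'^2}{2r},\\
r(r\sigma Nw')'=2\sigma(w^2-1)\Big(w+\frac{8\ka q}{r^2}\Big).
\end{gathered}
\end{equation}
The solution (\ref{RN}) has $w=-1$ and $\sigma=1$.

It is convenient to use $x=r_h^2/r^2$ and $P=xN$, with a dot for $d/dx$. For the RN solution
\begin{equation}\label{P}
P=Y+x-(1+Y+U^2)x^2+U^2x^3=P_e+(U_e^2-U^2)x^2(1-x),
\end{equation}
where
\begin{equation}
U_e=\sqrt{1+2Y},\qquad P_e=(1-x)^2(Y+U_e^2x).
\end{equation}
The horizon $x=1$ is non-extremal, $N'(r_h)>0$, exactly when $Y>-1/2$ and $|U|<U_e$. We assume this of every RN background below. The static region is $x_c<x<1$. Here $x_c=0$ for $Y\ge0$. For $Y<0$, $x_c$ is the only zero of $P$ in $(0,1)$; it is simple and marks the cosmological horizon.

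\section{The instability}

\subsection{General time dependent perturbations}

The action is at least quadratic in $A^I$. Perturbations of the metric and of $a$ therefore decouple. They are those of Einstein-Maxwell theory and do not involve $\ka$, and we do not consider them further. Each $\delta A^I$ behaves as a Maxwell field with a current proportional to $f\wedge d\,\delta A^I$.

We expand $\delta A^I$ in harmonics on $S^3$. For the part built from scalar harmonics, every term of $d\,\delta A^I$ contains $dt$ or $dr$, so the current vanishes. This part is a free Maxwell field with positive conserved energy, and has no growing mode other than pure gauge.

The rest is a sum of terms $W(t,r)\,e_n$. Here $e_n$ is a coexact one-form on $S^3$ with $*_3de_n=-ne_n$ and $n=\pm2,\pm3,\dots$, as in \cite{NOP}. The spherical perturbation of \cite{BRT} has $e_n=\theta^I$ and $n=2$. After an integration by parts, (\ref{action}) gives for each term the Lagrangian
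\begin{equation}\label{quad}
\frac12\Big[\frac rN(\partial_tW)^2-rN(\partial_rW)^2-\Big(\frac{n^2}{r}-\frac{16\ka nQ}{r^3}\Big)W^2\Big].
\end{equation}
Only $nQ>0$ can lead to an instability, so we take $Q>0$ and $n\ge2$.

A growing mode is a solution $e^{\Omega t}W(r)$ with $\mathrm{Re}\,\Omega>0$ and $W\to0$ at both ends of the static region. With $d\rho=dr/N$, the function $\sqrt r\,W$ obeys a Schr\"odinger equation with eigenvalue $-\Omega^2$. The potential tends to zero at a horizon and at flat infinity. At the AdS boundary $\rho=0$ it behaves as $3/(4\rho^2)$. The essential spectrum is therefore $[0,\infty)$, and a growing mode exists if and only if the potential energy in (\ref{quad}) can be negative. This energy is
\[
\int_{x_c}^1\Big[P\dot W^2+\Big(\frac{n^2}{4x}-4\ka nU\Big)W^2\Big]dx .
\]
Define
\begin{equation}\label{mu}
\mu_n(U,Y)=\inf_W\frac{\int_{x_c}^1\big(P\dot W^2+\frac{n^2}{4x}W^2\big)dx}{\int_{x_c}^1W^2dx},\qquad \ka_n(U,Y)=\frac{\mu_n}{4nU}.
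\end{equation}
Then \emph{the harmonic $n$ has a growing mode if and only if $\ka>\ka_n(U,Y)$.}

Trial functions need not vanish at a horizon, because $P$ has a simple zero there and a logarithmic cutoff costs arbitrarily little energy. By Sturm-Liouville theory, $\mu_n$ is the lowest eigenvalue of
\begin{equation}\label{SL}
-\frac{d}{dx}(P\dot W)+\frac{n^2}{4x}W=\mu W ,
\end{equation}
with $W$ regular at the horizons, and $W=O(x)$ at $x=0$ if $Y\ge0$. It is simple and continuous in $U$, and its eigenfunction is positive. This eigenfunction is the marginally stable mode at $\ka=\ka_n$.

\subsection{The marginal mode and the critical coupling}

\begin{theorem}\label{T1}
Fix $Y>-1/2$ and $n\ge2$. As $U$ runs over $(0,U_e)$, the function $\ka_n(U,Y)$ decreases strictly from $+\infty$ to $\ka_n^e(Y)$. Hence for $\ka\le\ka_c(Y)$ there is no growing nA mode, and no static mode in any harmonic $e_n$. For $\ka>\ka_c(Y)$ there is a $U_*\in(0,U_e)$ such that growing modes exist exactly for $U_*<U<U_e$.
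\end{theorem}

\begin{proof}
\emph{Monotonicity.} By (\ref{P}), $P$ decreases when $U$ increases. For $Y\ge0$ it follows at once that $\mu_n$ is non-increasing in $U$.

For $Y<0$ the interval also shrinks. Let $W>0$ be the eigenfunction for $U$, and let $\tilde P,\tilde x_c$ belong to some $\tilde U>U$. The function $P\dot W$ vanishes at both horizons, and its derivative $(n^2/4x-\mu_n)W$ changes sign once, from plus to minus. Thus $\dot W\ge0$, and
\[
\int_{\tilde x_c}^1\Big[\tilde P\dot W^2+\Big(\frac{n^2}{4x}-\mu_n\Big)W^2\Big]dx\le-PW\dot W\big|_{\tilde x_c}\le0 .
\]
So $\mu_n$ is again non-increasing. Since $\mu_n\ge n^2/4$, the function $\ka_n$ decreases strictly and diverges as $U\to0$. It remains to show that
\begin{equation}\label{limit}
\lim_{U\to U_e}\mu_n=\tfrac14\big(n^2+(1+3Y)_+\big).
\end{equation}

\emph{The case $Y\le-1/3$.} Here $P_e<0$ on $[0,1)$, so $x_c\to1$ as $U\to U_e$. The trial function $W=1$ gives $n^2/4\le\mu_n\le n^2/(4x_c)$, which proves (\ref{limit}).

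\emph{Upper bound for $Y>-1/3$.} Take $W$ with compact support in $(1-\delta,1)$ and let $U\to U_e$. We have $P_e\le(1+3Y)(1-x)^2$. By the sharpness of Hardy's inequality, the infimum of $\int(1-x)^2\dot W^2/\int W^2$ over such $W$ is $1/4$. The limit is therefore at most $\frac14(1+3Y)+\frac{n^2}{4(1-\delta)}$ for every small $\delta$.

\emph{Lower bound for $Y>-1/3$.} For $n\ge2$ we have $\frac{n^2}{4x}\ge\frac{n^2}4+\frac{1-x}{x}$. It is thus enough to prove, for the eigenfunction $W$, that
\begin{equation}\label{hardy}
\int_{x_c}^1\Big(P\dot W^2+\frac{1-x}{x}W^2\Big)dx\ge\frac{1+3Y}{4}\int_{x_c}^1W^2dx .
\end{equation}
Wherever $P_e>0$, completing a square gives, for any function $\gamma(x)$,
\begin{equation}\label{square}
P\dot W^2\ge P_e\dot W^2\ge\frac{d}{dx}(\gamma W^2)+\Big(-\dot\gamma-\frac{\gamma^2}{P_e}\Big)W^2 .
\end{equation}
For $Y\ge0$ choose $\gamma=(1-x)(Y+U_e^2x)/(2x)$. Then
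\begin{equation}
-\dot\gamma-\frac{\gamma^2}{P_e}=\frac{1+3Y}{4}+\frac{Y(1-x)^2}{4x^2}-\frac{1-x}{4x}.
\end{equation}
Since $\gamma W^2$ vanishes at both ends, (\ref{hardy}) follows.

For $-1/3<Y<0$ let $x_e=|Y|/U_e^2$, which lies in $(x_c,1)$. On $(x_e,1)$ choose $\gamma=\frac12(1-x)(Y+U_e^2x)$. This vanishes at both ends, and
\begin{equation}
-\dot\gamma-\frac{\gamma^2}{P_e}=\frac{1+3Y}{4}-\frac34U_e^2(1-x)\ge\frac{1+3Y}{4}-\frac{1-x}{x}.
\end{equation}
On $(x_c,x_e)$ we have directly $(1-x)/x>(1+3Y)/|Y|>(1+3Y)/4$. Adding the two parts gives (\ref{hardy}).
\end{proof}

For $Y>-1/3$, the inequality $\ka>\ka_n^e$ says that the harmonic $n$ violates the BF bound of the $AdS_2\times S^3$ throat. The content of (\ref{hardy}) is that this condition is also necessary. As $Y\to\infty$ one finds $\ka_c\to\sqrt6/16$. This agrees with the planar BF value of \cite{DG}, where the coupling is $8\ka/\sqrt3$.

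We now minimize over the size of the black hole. For $Y\le0$ the minimum in (\ref{main}) is at $n=2$, and $\ka_2^e$ decreases with $Y$ to $\ka_2^e(0)=5/32$. For $Y>0$,
\[
n^2+1+3Y=\big(n^2-\tfrac12\big)+\tfrac32U_e^2\ge\sqrt{6n^2-3}\;U_e ,
\]
with equality at $Y=(n^2-2)/3$. The smallest value of $\ka_n^e$ is then at $n=2$, $Y=2/3$. Hence, \emph{for a given $\Lambda$, some RN black hole has a growing nA mode if and only if}
\begin{equation}
\ka>\frac5{32}\quad(\Lambda\ge0),\qquad\qquad\ka>\frac{\sqrt{21}}{32}\quad(\Lambda<0).
\end{equation}
Also, $\ka_3^e<\ka_2^e$ exactly when $Y>5/3$. Such AdS black holes have a range of couplings in which all the growing modes are non-spherical.

For $\Lambda=0$ and $1/8<\ka\le5/32$, Theorem \ref{T1} contradicts the existence statement in Section 4.2 of \cite{RTY}. The argument there needs the solution regular at the horizon to change sign when $U$ is close to $1$. This is inferred from $W'(r_h)\to-\infty$. But the equation degenerates in the same limit, so a large initial slope does not force a zero. In fact there is none: the solution cut off at a zero would be a trial function in (\ref{mu}) with quotient $8\ka U<\mu_2$. At $U=1$, $\ka=1/8$ the decaying solution is $W=x/(1-x)$, which is singular on the horizon.

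We can also locate the spherical onset. For the eigenfunction with $n=2$, (\ref{P}) and (\ref{SL}) give
\begin{equation}\label{flux}
\frac{d}{dx}\big[P(x\dot W-W)\big]=3U^2x(\bar x-x)W,\qquad\text{where}\quad 3U^2\bar x=2(1+Y+U^2)-\mu_2 .
\end{equation}
The bracket vanishes at both ends of the static region, so $x_c<\bar x<1$. The trial function $W=x$ gives $\bar x>\int x^3/\int x^2\ge3/4$. Therefore, for every sign of $\Lambda$,
\begin{equation}\label{bounds}
2+2Y-U^2<\mu_2<2+2Y-\tfrac14U^2 .
\end{equation}
The value $U_2$ at which $\ka_2=\ka$ thus obeys
\begin{equation}
-4\ka+\sqrt{16\ka^2+2+2Y}<U_2<-16\ka+\sqrt{256\ka^2+8+8Y}.
\end{equation}
The approximation in (\ref{old}) is in fact a strict lower bound.

\section{Hairy black holes}

Set $\ep=1/r_h^2$, $\hat m=\ep m$ and $\hat q=\ep q=U+4\ka\ep(w-2)(w+1)^2$, so that $P=Y+x-\hat mx^2$. Eliminating $\sigma$ from (\ref{eqs}) gives
\begin{equation}\label{xeqs}
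\dot P=\cB+3\ep x^2P\dot w^2,\qquad P\ddot w+\cB\dot w=\cF,
\end{equation}
with
\[
\cB=-1+\frac{2(P-Y)}{x}+\hat q^2x^2+\frac34\ep x(1-w^2)^2,\qquad \cF=(w^2-1)\Big(\frac{w}{2x}+4\ka\hat q\Big).
\]
The first equation is equivalent to
\begin{equation}\label{mdot}
d\hat m/dx=-\hat q^2-3\ep P\dot w^2-3\ep(1-w^2)^2/(4x),
\end{equation}
and $\sigma$ is recovered from $\dot\sigma/\sigma=-3\ep x^2\dot w^2$. The system is regular at $\ep=0$, where it describes a nonlinear test field on the RN background.

Local solutions come from Proposition 1 of \cite{BFM}, in the following form. Consider a system $s\,du_i/ds=sf_i$, $s\,dv_j/ds=-\lambda_jv_j+sg_j$, with constants $\lambda_j>0$ and with $f,g$ analytic near $(s,u,v)=(0,c,0)$. It has solutions $u=c+O(s)$, $v=O(s)$ which are analytic in $s$ and $c$. Parameters may be counted among the $u_i$.

At a horizon $x_0$, let $\cB_0(w)$ and $\cF_0(w)$ be the values of $\cB$ and $\cF$ at $x=x_0$, $P=0$, and suppose $\cB_0\ne0$. Take
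\[
s=x-x_0,\qquad u=w,\qquad v=(P/s-\cB_0,\;P\dot w/s-\cF_0),\qquad\lambda=(1,1).
\]
This gives regular solutions labelled by $x_0$ and $w(x_0)$.

At $x=0$, take $s=x$, $\phi=(1+w)/x$ and $v=\dot w-\phi$. For $Y>0$ use $u=(\hat m,\dot w)$ and $\lambda=1$. For $Y=0$ use $u=(\hat m,\dot w+\phi)$ and $\lambda=2$. This gives solutions with $m=M+O(r^{-2})$ and $w=-1+J/r^2+O(r^{-4})$, labelled by $M$ and $J$.

We first show that the marginal mode continues to a nonlinear solution. The argument is that of bifurcation from a simple eigenvalue \cite{CR}.

\begin{theorem}\label{T2}
Fix $r_h>0$, $Y>-1/2$ and $\ka>\ka_2^e(Y)$. For small $|b|$ there is an analytic curve of non-extremal black holes with charge $U(b)r_h^2$, where $U(0)=U_2$, and with $w=-1+bW+O(b^2)$. Here $W$ is the marginal mode with $W(1)=1$. For $\Lambda\le0$ they have finite mass, and for $\Lambda>0$ they have a regular cosmological horizon. If $Y\le1/2$, then $dU/db<0$ at $b=0$.
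\end{theorem}

\begin{proof}
Treat $\ka$ as free for the moment. Take the inner solution regular at $x=1$ with $w(1)=-1+b$. For $\Lambda\le0$ take the outer solution with mass $M$ and $J=bj$. For $\Lambda>0$ take the one with a horizon at $x_0$ near $x_c$ and $w(x_0)=-1+bj$. At a fixed interior point we match $P$, $(1+w)/b$ and $\dot w/b$. These three conditions are analytic in all parameters, also at $b=0$.

At $b=0$ the first condition equates the masses of two RN solutions and does not involve $j$ or $\ka$. Its derivative with respect to $M$ is nonzero. So is its derivative with respect to $x_0$, because $\dot P(x_c)\neq0$. The other two conditions say that $W_{in}=jW_{out}$, where $W_{in}$ and $W_{out}$ solve (\ref{SL}) with $n=2$ and $\mu=8\ka U$. At $\ka=\ka_2$, their Jacobian in $(j,\ka)$ is a nonzero multiple of
\[
\big|\partial_\ka\big[P(W_{in}\dot W_{out}-\dot W_{in}W_{out})\big]\big|=8U\Big|\int_{x_c}^1W_{in}W_{out}\,dx\Big|\ne0 .
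\]
The implicit function theorem gives solutions for $\ka=K(b,U)$, with $K$ analytic and $K(0,U)=\ka_2(U,Y)$. Since $\mu_2$ is non-increasing, $\partial_UK\le-\mu_2/(8U^2)<0$ at $b=0$. So $K(b,U)=\ka$ can be solved for $U(b)$.

To find the slope, fix $U$ and write $w=-1+bW+b^2W_2+\dots$. The functions $P$, $\sigma$ and $\hat q$ change at order $b^2$, which affects the equation for $w$ only at order $b^3$. Thus
\[
\frac{d}{dx}(P\dot W_2)-\Big(\frac1x-\mu_2\Big)W_2=-8U\,\partial_bK\,W+\frac12\Big(\mu_2-\frac3x\Big)W^2 .
\]
Multiplying by $W$ and integrating gives $16U\,\partial_bK\int W^2=\int(\mu_2-3/x)W^3$. For $Y\le1/2$, (\ref{bounds}) gives $\mu_2<3$. Then $\partial_bK<0$, and so $dU/db<0$.
\end{proof}

For $Y\le1/2$ the bifurcation is therefore transcritical, with an amplitude linear in $U-U_2$. The solutions with $w>-1$ start on the side where the RN black hole has no growing nA mode. Those on the unstable side have $w<-1$.

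\subsection{The cases $\Lambda\le0$: the threshold for hair}

Introduce a coordinate $z$ by $dz=dr/(r\sqrt N)$, and set
\[
\beta=\sigma\sqrt N,\quad k=\frac{\beta_z}{\beta},\quad u=\frac q{r^2},\quad p=-w_z,\quad h=1-w^2,\quad Z=w+8\ka u,\quad D=p^2-h^2 .
\]
Equations (\ref{eqs}) become
\begin{equation}\label{zeqs}
\begin{gathered}
(\beta p)_z=2\beta hZ,\qquad h_z=2wp,\qquad q_z=12\ka ph,\\
(\sqrt N)_z=1-N-\frac{\Lambda r^2}{3}-u^2-\frac{3(p^2+h^2)}{4r^2},\qquad k\sqrt N=(\sqrt N)_z+\frac{3p^2}{2r^2}.
\end{gathered}
\end{equation}
The first line gives
\begin{equation}\label{virial}
D_z=-2kp^2+32\ka uph,\qquad(\beta D)_z=-\beta\big[k(p^2+h^2)-32\ka uph\big].
\end{equation}
The second gives $r^2k\sqrt N=r^2(1-N)-\frac13\Lambda r^4-q^2/r^2+\frac34D$. When this is differentiated the terms in $\ka$ cancel, leaving
\begin{equation}\label{komar}
(r^2\beta k)_z=\beta\Big[4r^2u^2+\frac32(p^2+h^2)-\frac23\Lambda r^4\Big].
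\end{equation}
At a non-extremal event horizon, $\beta=p=0$ and $\beta k=\frac12\sigma rN'>0$.

\begin{theorem}\label{T3}
Let $\Lambda\le0$ and $\ka\le1/8$, with $Q$ of either sign. Consider a smooth solution of (\ref{eqs}) on $[r_h,\infty)$ with $\sigma>0$, $N(r_h)=0<N'(r_h)$, $N>0$ for $r>r_h$, and $m$ bounded. Then $w^2\equiv1$, so the solution is RN.
\end{theorem}

\begin{proof}
We use a monotonic function, in the manner of \cite{Sudarsky}. Its monotonicity comes from a pointwise analogue of the Bogomolny bound of \cite{GKLTT}. Let $\Gamma_\pm=r^2\beta(k\mp2u)$. By (\ref{zeqs}) and (\ref{komar}),
\begin{equation}
(\Gamma_\pm)_z=\mp2u\Gamma_\pm+\beta\Big[\frac32(p^2+h^2)\mp24\ka ph-\frac23\Lambda r^4\Big].
\end{equation}
The bracket is non-negative for $\ka\le1/8$ and $\Lambda\le0$. Both $\Gamma_\pm$ are positive at the horizon, so they stay positive. Hence $k>2|u|\ge16\ka|u|$ everywhere, and (\ref{virial}) gives
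\[
(\beta D)_z\le-\beta\,(k-16\ka|u|)(p^2+h^2)\le0 .
\]
Now $\beta D=0$ at the horizon. Unless $h\equiv0$, it follows that $\beta h^2\ge-\beta D\ge c>0$ for large $r$.

Boundedness of $m$ means that $\int(p^2+h^2)\,dr/r<\infty$, and then $\sigma$ is bounded. For $\Lambda=0$, $\beta$ is bounded, so $h^2$ is bounded away from zero. This is a contradiction. For $\Lambda<0$ we have $w'=O(|p|/r^2)$. The Cauchy-Schwarz inequality gives $w=w(\infty)+o(1/r)$, and necessarily $w(\infty)=\pm1$. Since $\beta=O(r)$, we get $\beta h^2\to0$, again a contradiction.
\end{proof}

Non-extremality is needed here, since extremal hairy solutions are known in closed form at $\ka=1/8$ \cite{GKLTT,BRT10}. The next result shows that the constant $1/8$ is optimal.

\begin{theorem}\label{T4}
Let $0<U<1$ and
\begin{equation}\label{window}
\frac{1+U^2}{16U}<\ka<\ka_2(U,0).
\end{equation}
There is a $\delta>0$ such that, for all $r_h^{-2}<\delta$ and $0\le Y<\delta$, there exists a non-extremal black hole with horizon radius $r_h$, charge $Q=Ur_h^2$ and finite mass, in which $w$ decreases strictly from some $w_h\in(-1,1)$ to $w(\infty)=-1$.
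\end{theorem}

\begin{proof}
We shoot from the horizon in $w_h\in(-1,1)$, as is done for $d=4$ coloured black holes \cite{SWY,BFM}. Put $C=2+43\ka$, and take $\ep\ge0$ so small that
\begin{equation}\label{small}
16\ka\ep<U,\qquad96\ka^2\ep<1,\qquad\tfrac34C\ep<1-U^2 .
\end{equation}
Then $0<\hat q\le U$ for $|w|\le1$. Also $\cB<0$ at $x=1$, so the horizon is non-extremal. We follow each solution outwards as long as $N>0$ and $|w|<1$. Let $\cT$ be the set of $w_h$ for which $p$ becomes negative. Let $\cO$ be the set for which $w$ reaches $-1$ at finite $r$, with $p>0$ all the way. These sets are disjoint.

\emph{Step 1: the alternatives.} By (\ref{zeqs}),
\[
Z_z=-p\,(1-96\ka^2\ep xh)-16\ka u\sqrt N ,
\]
so $Z$ decreases strictly while $p\ge0$. Let $w_h\notin\cT$, and recall that $(\beta p)_z=2\beta hZ$. If $Z(r_h)\le0$, then $p$ would be negative at once. If $p$ had a zero at some $r>r_h$, then $Z$ would already be negative there, and $p$ would change sign. Hence $Z(r_h)>0$ and $p>0$.

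In particular $\dot w(1)=\cF/\cB>0$. By uniqueness, $w$ can only cross $-1$ transversally. Thus membership of $\cO$, like that of $\cT$, is an open condition on $(w_h,\ep,Y)$. A solution in neither set has $p>0$ and $|w|<1$ for as long as $N>0$.

\emph{Step 2: $\cT$ is not empty for $\ep=Y=0$.} Let $W$ solve (\ref{SL}) with $n=2$ and $\mu=8\ka U<\mu_2$, regular at $x=1$ with $W(1)=1$. By (\ref{mu}) it has no zero. It is not an eigenfunction, so it grows like $1/x$. Hence $W_z>0$ somewhere. For $w_h=-1+b$ we have $w=-1+bW+O(b^2)$, so $w_h\in\cT$ for small $b>0$.

\emph{Step 3: $\cO$ is not empty for $\ep=Y=0$.} The ratio $\eta=p/h$ satisfies
\begin{equation}\label{eta}
\eta_z=16\ka u-k-(\eta-1)\big[k+2w(1+\eta)\big].
\end{equation}
On the flat RN background, $16\ka u-k=(16\ka U-1-U^2)x+O(x^2)$. By (\ref{window}) there are $c,x_1>0$ such that $16\ka u-k\ge cx$ for $x\le x_1$.

As $w_h\to1$, the function $\eta$ converges locally uniformly to $\eta_1=\chi_z/(2\chi)$. Here $\chi$ is the regular solution of the linearization about $w=1$, namely $\frac d{dx}(P\dot\chi)=(1/x+8\ka U)\chi$ with $\chi(1)=1$. It increases with $r$, so $\eta_1\ge0$. Also $\eta_1$ solves (\ref{eta}) with $w=1$. Suppose that $\eta_1\le1$ for all $x\le x_1$. Then $\xi=(\eta_1-1)/x\le0$ would satisfy
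\[
\xi_z=\frac{16\ka u-k}{x}-\xi\big[k+2(1+\eta_1)-2\sqrt N\big]\ge c ,
\]
which is impossible as $z\to\infty$.

So for $w_h$ close to $1$ we have $\eta>1$ at some point with $x\le x_1$. Up to that point $w>0$, so $Z>0$ and $p>0$. Beyond it, (\ref{eta}) keeps $\eta>1$ while $|w|<1$. If $w$ never reached $-1$, then $w_z<-(1-w^2)$ would force $w\to-1$. For large $z$, (\ref{eta}) would then give $\eta_z\ge(\eta-1)^2$. Thus $\eta$ would blow up at finite $z$, which cannot happen while $h>0$. Hence $w_h\in\cO$.

\emph{Step 4: a global solution.} For small $\ep$ and $Y\ge0$, both sets are open and non-empty. So $\cO$ has a boundary point $w_*\in(-1,1)$, which lies in neither set.

Consider any solution while $p\ge0$ and $|w|<1$. We have $k>0$ by (\ref{komar}). Then (\ref{virial}) gives $D\le32\ka\int_{-1}^1(1-w^2)dw<43\ka$, so that $p^2+h^2\le C$. The equation for $m$ now gives $\hat m\le1+Y+U^2(1-x)+\frac34C\ep\ln(1/x)$. Using $x\ln(1/x)\le1-x$, we obtain
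\begin{equation}\label{Nbound}
N\ge(1-x)\big(1-U^2-\tfrac34C\ep\big)+Y(1/x-x)>0 .
\end{equation}
The solution with $w_h=w_*$ therefore exists for all $r$, and $w$ decreases to a limit $w_\infty\in[-1,1)$.

\emph{Step 5: infinity for $Y=0$.} Here $1-N$, $k$ and $u$ are $O(r^{-2}\ln r)$, so $\beta$ and $z-\ln r$ converge. Since $p$ is integrable and $p_z$ is bounded, $p\to0$. The limit of $(\beta p)_z=2\beta hZ$ must then vanish, so $w_\infty$ is $0$ or $-1$. If it were $0$, then $Z>0$ throughout and $\beta p$ would increase. Hence $w_\infty=-1$.

The function $W=1+w$ obeys $W_{zz}+kW_z=-2(1-w)Z\,W$, which tends to $W_{zz}=4W$. By the asymptotic theory of linear equations \cite{Hartman}, $W$ and $W_z$ decay exponentially in $z$. The coefficients then converge integrably, which gives $W\sim J/r^2$. So $m$ converges.

\emph{Step 6: infinity for $Y>0$.} By (\ref{Nbound}) and $p^2\le C$, we have $|w'|\le C'/r^2$ for $r\ge2r_h$. This holds for every solution as in Step 4, with $C'$ independent of $w_h$. If $w_\infty>-1$, solutions with $w_h$ near $w_*$ could therefore not descend to $-1$. But $w_*$ is a limit of points of $\cO$. Hence $w_\infty=-1$ and $h=O(1/r)$.

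Now $\sigma$ converges, and $(\beta p)'=2\sigma hZ/r=O(r^{-2})$, so $\beta p$ converges. Thus $w'=O(r^{-3})$, and $m$ converges. In both cases we rescale $t$ to set $\sigma(\infty)=1$.
\end{proof}

By (\ref{bounds}), $\ka_2(U,0)>(2-U^2)/(8U)>(1+U^2)/(16U)$ for all $0<U<1$. For any $\ka>1/8$, condition (\ref{window}) therefore holds when $U$ is slightly above $U_0=8\ka-\sqrt{64\ka^2-1}$. For $\ka\le5/32$ it holds on all of $(U_0,1)$. Together with Theorem \ref{T3} this shows:

\medskip
\emph{Non-extremal, asymptotically flat hairy black holes of the form (\ref{ansatz}) with finite mass exist if and only if $\ka>1/8$. For $1/8<\ka\le5/32$ they exist although no non-extremal, asymptotically flat RN black hole has a growing nA mode or a marginal one.}

\subsection{$\Lambda>0$: the mass of the de Sitter solutions}

For $\Lambda>0$ the solutions of Theorem \ref{T2} are already fixed by regularity at the two horizons. The mass is read off at $r=\infty$, and its finiteness is one further condition. Fix $\Lambda>0$. We label the solutions by $(b,U,Y)$, with $\ka=K(b,U,Y)$ and $(U,Y)$ in the connected domain $\Delta=\{-1/2<Y<0,\ 0<U<U_e\}$. The construction above is analytic in all three labels.

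We first continue the solutions to $x=0$. Put $\tau=-\ln x$ and $X=(w,\sqrt x\,\dot w,\sqrt x\,\hat m)$. Equations (\ref{xeqs}) and (\ref{mdot}) take the form
\[
X_\tau=-\mathrm{diag}\big(0,\tfrac12,\tfrac12\big)X+e^{-\tau/2}H(e^{-\tau/2},X),
\]
where $H$ is analytic as long as $P\neq0$. On $[0,x_c/2]$ the RN solution has $X$ bounded and $P$ bounded away from zero. Since $e^{-\tau/2}$ is integrable, Gronwall's inequality shows that the same holds for all nearby parameters, real or complex. Moreover $w$ converges uniformly. Hence
\[
w_\infty=-1+b\,\omega(b,U,Y),\qquad\omega(0,U,Y)=W(0),
\]
with $\omega$ analytic. Here $W$ is the marginal mode continued through $x_c$. The same system gives $\dot w=O(\ln x)$, so (\ref{mdot}) yields
\begin{equation}
m=\tfrac32(1-w_\infty^2)^2\ln r+\text{const}+o(1).
\end{equation}
For small $b\ne0$, the mass is thus finite exactly when $\omega=0$. The same logarithm occurs generically without a CS term \cite{BRT06}.

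\begin{theorem}\label{T5}
(i) The marginal mode always changes sign beyond the cosmological horizon.

(ii) For $(U,Y)$ outside a subset of $\Delta$ of measure zero, the solutions with small $b\neq0$ have infinite mass.

(iii) For every sufficiently small $b\ne0$ there are $(U,Y)\in\Delta$ for which the solution, with coupling $\ka=K(b,U,Y)$, has finite mass.
\end{theorem}

\begin{proof}
Suppose that $W>0$ on $(0,x_c)$. Since $\bar x>x_c$, the bracket in (\ref{flux}) then increases strictly on this interval. But it equals $|Y|W(0)\ge0$ at $x=0$, and it vanishes at $x_c$. This contradiction proves (i).

Next we show that $W(0)$ takes both signs on $\Delta$. Let $\nu(U,Y)$ be the number of zeros of $W$ in $(0,x_c)$. They are simple, so the sets $\{\nu>j\}$ are open. If $|P|>\delta$ on $[0,\delta]$, then $W$ has at most one zero in $[0,\delta]$. Indeed, between two such zeros we would have
\[
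\int|P|\dot W^2dx=\int\Big(\frac1x-\mu_2\Big)W^2dx\le\delta\int\dot W^2dx .
\]
Near a given point of $\Delta$, choose such a $\delta$ with $W(\delta)\ne0$. The number $\nu_0$ of zeros in $(\delta,x_c)$ is locally constant. So locally $\nu$ is $\nu_0$ or $\nu_0+1$, and in the second case $W(0)\ne0$.

The function $\nu$ is unbounded. To see this, take $Y=-1/3$ and $U\to U_e$. Then $x_c\to1$, $\mu_2\to1$ and $P\to-s^3/3$, where $s=1-x$. On compact subsets of $(0,1)$, equation (\ref{SL}) tends to
\[
(s^3W_s)_s+\frac{3s}{1-s}W=0 .
\]
We compare this with $(s^3W_s)_s+2sW=0$, which is solved by $s^{-1}\cos\ln s$. Sturm's comparison theorem gives $\nu\to\infty$.

For every large $j$, the set $\{\nu>j\}$ therefore has a boundary point in $\Delta$. Near it there are points with $\nu=j+1$ and $W(0)\ne0$. Since $W(x_c)>0$, the sign of $W(0)$ there is $(-1)^{j+1}$. So both signs occur.

A nonzero analytic function on $\Delta$ vanishes only on a set of measure zero, which proves (ii). For (iii), join two points with opposite signs of $W(0)$ by a compact path in $\Delta$. For small $b$, the function $\omega(b,\cdot)$ is defined along the path and changes sign on it, so it has a zero.
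\end{proof}

Ref.~\cite{BRT} imposed decay at $r=\infty$ on a monotonic marginal mode. By (i), no such mode is regular at both horizons. The discrepancy is easy to miss at small charge, because at $U=0$ the eigenfunction of (\ref{SL}) is exactly $W=x$ for every $Y$.

\section{Further remarks}

We have shown that the $d=5$ EYMCS model has two distinct critical couplings. In flat space, non-extremal hair becomes possible above the supersymmetric value $1/8$. The RN solution becomes unstable only above $5/32$, where the extremal throat violates the BF bound. Formula (\ref{main}) extends the second threshold to every cosmological constant and every harmonic. The hairy black holes of Theorem \ref{T4} in the gap between the two values cannot be detected by a linear analysis of the non-extremal RN solution.

Several questions remain. Theorem \ref{T3} assumes the ansatz (\ref{ansatz}), and we do not know whether it holds without spherical symmetry. Theorem \ref{T4} needs a large horizon and a small $|\Lambda|r_h^2$, so the threshold for hair at a prescribed $\Lambda\neq0$ is not determined. Theorem \ref{T5} concerns small amplitudes, and it does not identify the couplings at which dS solutions of finite mass occur. We have not studied the stability of the hairy solutions. Finally, the marginal modes with $n\ge3$ suggest that large AdS black holes have non-spherical hairy branches, which it would be interesting to construct.

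\end{document}
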